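# Embedding $\mathcal M,\mathcal N$-adhesive categories in toposes and in graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castelnovo and Miculan embed an $\mathcal M,\mathcal N$-adhesive category with pullbacks in a Grothendieck topos, under additional hypotheses on split monomorphisms and on unions or codiagonals. We remove all these additional hypotheses, require pullbacks only along $\mathcal M$ and $\mathcal N$, and prove the converse. We then show that, under a finiteness hypothesis, the topos can be taken to be the category of directed graphs. In particular, every small adhesive category whose objects have finitely many subobjects is equivalent to a full subcategory of graphs closed under pullbacks and pushouts along monomorphisms. Counterexamples show that neither the pullback hypothesis nor the finiteness hypothesis can be omitted.

## 1. Introduction

### Definitions

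Throughout, $\mathbf X$ is an essentially small category. We use the definitions of [CM].

A *preadhesive structure* consists of a class $\mathcal M$ of monomorphisms and a class $\mathcal N$ of arrows with the following properties.

- Each class contains the isomorphisms and is closed under composition.
- Each class is closed under decomposition: if it contains $g$ and $gf$, it contains $f$.
- Each class is stable under those pullbacks and pushouts that exist.
- If $g\in\mathcal M$ and $gf\in\mathcal N$, then $f\in\mathcal N$.

An *$\mathcal M,\mathcal N$-pushout* is a pushout square

$$
\sigma:\qquad
\begin{array}{ccc}
X&\xrightarrow{\ n\ }&Z\\
{\scriptstyle m}\downarrow&&\downarrow{\scriptstyle p}\\
Y&\xrightarrow{\ q\ }&W
\end{array}
$$

with $m\in\mathcal M$ and $n\in\mathcal N$. Then $p\in\mathcal M$ and $q\in\mathcal N$. We always use these letters for such a square.

Consider commutative cubes with bottom face $\sigma$ whose side faces over $m$ and $n$ are pullbacks. The pushout $\sigma$ is *Van Kampen* if, in every such cube, the top face is a pushout if and only if the faces over $p$ and $q$ are pullbacks. It is *stable* if the "if" half holds.

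The category is *$\mathcal M,\mathcal N$-adhesive* if it has pullbacks along $\mathcal M$, and $\mathcal M,\mathcal N$-pushouts exist and are Van Kampen. When $\mathcal N$ is the class of all arrows, it is called *adhesive HLR*. *Adhesive* and *quasiadhesive* categories are the adhesive HLR categories with all pullbacks in which $\mathcal M$ consists of all monomorphisms or all regular monomorphisms, respectively.

We use two standard facts: a Van Kampen square with $m$ monic is a pullback [LS1], and every topos is adhesive [LS2].

### Previous results

An *embedding* means a full and faithful functor. To my knowledge, the best previous results are the following. Each gives an embedding in a Grothendieck topos preserving pullbacks and the relevant pushouts.

- Lack [L, Thm. 3.3] treats adhesive categories.
- Garner and Lack [GL, §4] treat quasiadhesive categories. More generally, they treat categories with pullbacks whose "adhesive morphisms" include the split monomorphisms and are closed under binary unions.
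- Castelnovo and Miculan [CM, Thm. 6.6] treat categories with pullbacks in which $\mathcal M,\mathcal N$-pushouts exist, are stable and are pullbacks. They also assume that **all split monomorphisms lie in $\mathcal M\cap\mathcal N$** and that **$\mathcal M$ is closed under $\mathcal M,\mathcal N$-unions**. They deduce [CM, Cor. 6.7] the result for $\mathcal M,\mathcal N$-adhesive categories with pullbacks in which all split monomorphisms lie in $\mathcal M\cap\mathcal N$ and **$\mathcal N$ contains the codiagonals of the arrows of $\mathcal M\cap\mathcal N$**.

In each case the hypotheses imply the Van Kampen property ([GL, Prop. 3.1], [CM, Thm. 4.5]), and the target is a sheaf topos depending on the category.

### New results

The *diagonal square* of $\sigma$ is

$$
\Delta\sigma:\qquad
\begin{array}{ccc}
X&\xrightarrow{\ \gamma\ }&X\times_ZX\\
{\scriptstyle m}\downarrow&&\downarrow{\scriptstyle m\times m}\\
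Y&\xrightarrow{\ \delta\ }&Y\times_WY,
\end{array}
$$

where $\gamma$ and $\delta$ are the diagonals.

**Theorem A.** *Let $\mathbf X$ have a preadhesive structure $(\mathcal M,\mathcal N)$, pullbacks along $\mathcal M$ and along $\mathcal N$, and $\mathcal M,\mathcal N$-pushouts. The following are equivalent.*

1. *$\mathbf X$ is $\mathcal M,\mathcal N$-adhesive.*
2. *Every $\mathcal M,\mathcal N$-pushout $\sigma$ is stable and is a pullback, and $\Delta\sigma$ is a pushout.*
3. *$\mathbf X$ has an embedding in a Grothendieck topos preserving all existing limits and all $\mathcal M,\mathcal N$-pushouts.*
4. *For some set $I$, there is a conservative functor $\mathbf X\to\mathbf{Set}^I$ preserving all existing pullbacks and all $\mathcal M,\mathcal N$-pushouts.*

This contains the results above, with no assumption on split monomorphisms, unions or codiagonals. It also shows that the full Van Kampen condition is necessary, as opposed to the weaker version used in [HP].

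Let $\mathbf{Graph}$ be the topos of directed multigraphs, which may be infinite. Let $\mathrm{Mono}$ be the class of monomorphisms of $\mathbf X$.

**Theorem B.** *Let $\mathbf X$ be $\mathcal M,\mathcal N$-adhesive with all pullbacks. Assume one of the following.*

- *(a) Every object has finitely many subobjects, and either $\mathcal N\subseteq\mathrm{Mono}$ or $\mathrm{Mono}\subseteq\mathcal N$.*
- *(b) Every object has finitely many $\mathcal M$-subobjects, $\mathcal M\subseteq\mathcal N$, and $\mathcal M$ is closed under binary unions.*

*Then there is an embedding $\mathbf X\to\mathbf{Graph}$ preserving pullbacks and $\mathcal M,\mathcal N$-pushouts.*

In (b), the union of two $\mathcal M$-subobjects is their pushout over their intersection [CM, §3]. Case (a) covers all adhesive HLR categories with pullbacks whose objects have finitely many subobjects. Case (b) covers all quasiadhesive categories whose objects have finitely many regular subobjects, since regular subobjects are closed under binary unions there [GL, Thm. B].

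Theorem B appears to be new even for adhesive categories, where it gives a characterization.

**Corollary.** *A small category whose objects have finitely many subobjects is adhesive if and only if it is equivalent to a full subcategory of $\mathbf{Graph}$ closed under pullbacks and pushouts along monomorphisms.*

The "if" direction holds because $\mathbf{Graph}$ is adhesive and the inclusion of such a subcategory preserves and reflects monomorphisms.

**Theorem C.**

1. *There is a small adhesive HLR category, with $\mathcal M=\mathrm{Mono}$ and finitely many subobjects of each object, that has no faithful functor to a topos preserving monomorphisms and pushouts along them.*
2. *There is a small adhesive category that has no embedding in a presheaf category preserving pullbacks and pushouts along monomorphisms.*
3. *There is a small adhesive HLR category, with pullbacks and finitely many $\mathcal M$-subobjects of each object, that has no embedding in a presheaf category preserving pullbacks and pushouts along $\mathcal M$.*

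Thus one cannot omit pullbacks along $\mathcal N$ from Theorem A, finiteness from Theorem B, or closure under unions from B(b). I do not know whether the comparability of $\mathcal N$ with $\mathrm{Mono}$ can be omitted from B(a).

### The removed hypotheses are restrictive

Suppose $\mathcal N\subseteq\mathrm{Mono}$. The codiagonal hypothesis then forces every arrow of $\mathcal M\cap\mathcal N$ to be invertible: a monic codiagonal makes the two coprojections equal, and their square is a pullback. This excludes the simple-graph and acyclic-graph examples of [CM].

Nor can one obtain closure under unions by enlarging $\mathcal M$. Take finite loop-free multigraphs, with $\mathcal M$ the inclusions of induced subgraphs and $\mathcal N$ all arrows. This category is closed in $\mathbf{Graph}$ under pullbacks. In a pushout $\sigma$ along $\mathcal M$, every edge of $Y$ outside $X$ has an endpoint outside $X$. Hence $W$ is loop-free and $p\in\mathcal M$, so the category is adhesive HLR.

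The two endpoints of a single edge are $\mathcal M$-subobjects, but the inclusion of their union has no pushout along the map identifying them. So no class containing $\mathcal M$ along which pushouts exist is closed under unions. This example also shows that [CM, Cor. 5.6] needs the split-monomorphism hypothesis of the theorem preceding it.

### Sources of the methods

Sheaves and the diagonal square are used as in [V], [L] and [GL]. The new point in Theorem A is Lemma 1, which obtains the diagonal square directly from the Van Kampen property. Lemma 2 adapts the proof of Deligne's completeness theorem [SGA4, VI.9].

Proving fullness by evaluation on set-valued models goes back to Barr [B] for regular categories and Makkai [Ma] for coherent prime-generated toposes. Here it rests on a finiteness property, Proposition 6, whose proof was suggested by the splitting sequences for Nisnevich covers in [MV]. The final coding into graphs uses the classical technique of [PT].

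## 2. The diagonal square and the sheaf embedding

In Sections 2 and 3 we assume the standing hypotheses of Theorem A.

Let $n:X\to Z$ be in $\mathcal N$, with kernel pair $n_1,n_2:K\rightrightarrows X$ and diagonal $\gamma$. The $n_i$ are pullbacks of $n$, so they lie in $\mathcal N$. Since $n_1\gamma=1$, decomposition gives $\gamma\in\mathcal N$.

**Lemma 1.** *If $\mathbf X$ is $\mathcal M,\mathcal N$-adhesive, then $\Delta\sigma$ is a pushout for every $\mathcal M,\mathcal N$-pushout $\sigma$.*

*Proof.* Form the pushout of $m$ along $\gamma$, with coprojections $d:Y\to E$ and $k:K\to E$. Then $k\in\mathcal M$. For $i=1,2$, define $e_i:E\to Y$ by $e_id=1$ and $e_ik=mn_i$. In the diagram

$$
\begin{array}{ccccc}
X&\xrightarrow{\ \gamma\ }&K&\xrightarrow{\ n_i\ }&X\\
{\scriptstyle m}\downarrow&&\downarrow{\scriptstyle k}&&\downarrow{\scriptstyle m}\\
Y&\xrightarrow{\ d\ }&E&\xrightarrow{\ e_i\ }&Y
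\end{array}
$$

the left square and the outer rectangle are pushouts. Hence the right square $\tau_i$ is a pushout. It is an $\mathcal M,\mathcal N$-pushout, so it is also a pullback.

We have $qe_1=qe_2$, because $qe_1d=q=qe_2d$ and

$$qe_1k=pnn_1=pnn_2=qe_2k.$$

There is therefore a commutative cube with top face $\tau_1$, bottom face $\sigma$, and vertical arrows

$$n_2:K\to X,\qquad e_2:E\to Y,\qquad n:X\to Z,\qquad q:Y\to W.$$

Its face over $m$ is the pullback $\tau_2$. Its face over $n$ is the kernel-pair square of $n$. Its top face is a pushout. By the Van Kampen property, its face over $q$ is a pullback.

Thus $(e_1,e_2)$ is a kernel pair of $q$. The equations defining the $e_i$ identify $d$ with $\delta$ and $k$ with $m\times m$. So $\Delta\sigma$ is the pushout defining $E$. ∎

This proves **(1)⇒(2)** of Theorem A.

**Proof of (2)⇒(3).** By (2), the class of $\mathcal M,\mathcal N$-pushouts is closed under base change along any arrow $W'\to W$, and under $\sigma\mapsto\Delta\sigma$.

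Following [V], define *simple covers* inductively:

- $\{1_A\}$ is a simple cover of $A$.
- If $\sigma$ is an $\mathcal M,\mathcal N$-pushout, and $\{u_i\}$ and $\{v_j\}$ are simple covers of $Z$ and $Y$, then $\{pu_i\}\cup\{qv_j\}$ is a simple cover of $W$.

A sieve *covers* if it contains a simple cover, and a family covers if the sieve it generates does. Induction on simple covers, using closure under base change, gives the axioms of a Grothendieck topology $J$.

This is the topology generated by the coverage consisting of the pairs $\{p,q\}$, so the sheaf condition need only be checked on those pairs [J, C2.1]. Since $p$ is monic and $\sigma$ is a pullback, the condition on a presheaf $F$ is that $F(W)$ map bijectively onto the set of pairs $(a,b)\in F(Y)\times F(Z)$ satisfying

$$m^*a=n^*b\qquad\text{and}\qquad q_1^*a=q_2^*a.$$

Here $(q_1,q_2)$ is the kernel pair of $q$. This condition holds if $F$ sends $\sigma$ to a pullback.

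Conversely, let $F$ be a sheaf and suppose $m^*a=n^*b$. The elements $q_1^*a$ and $q_2^*a$ both restrict to $a$ along $\delta$. They both restrict to $(nn_1)^*b=(nn_2)^*b$ along $m\times m$. These two arrows cover, so $q_1^*a=q_2^*a$. Hence $F$ sends $\sigma$ to a pullback.

The sheaves are thus exactly the presheaves sending $\mathcal M,\mathcal N$-pushouts to pullbacks. In particular, representables are sheaves. The Yoneda embedding $y:\mathbf X\to\mathbf{Sh}(\mathbf X,J)$ preserves existing limits. It preserves $\mathcal M,\mathcal N$-pushouts because $\mathrm{Hom}(y\sigma,F)\cong F(\sigma)$ is a pullback for every sheaf $F$. ∎

**Proof of (3)⇒(1) and (4)⇒(1).** In either case we have a conservative functor $F$ to a topos, preserving existing pullbacks and $\mathcal M,\mathcal N$-pushouts. It preserves monomorphisms, so $F\sigma$ is Van Kampen.

Take a cube over $\sigma$ whose faces over $m$ and $n$ are pullbacks. Its top span consists of an $\mathcal M$-arrow and an $\mathcal N$-arrow, so it has a pushout, which $F$ preserves. Applying conservativity to the comparison arrow, the top face is a pushout if and only if its image is one. Likewise, the faces over $p$ and $q$ are pullbacks if and only if their images are. Hence $\sigma$ is Van Kampen. ∎

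## 3. Local pro-objects

In this section we assume condition (2) of Theorem A.

A sieve $R$ on $A$ is *closed* if it contains $w:W\to A$ whenever it contains $wp$ and $wq$ for some $\mathcal M,\mathcal N$-pushout $\sigma$. By induction on simple covers, this is equivalent to requiring $w\in R$ whenever $w^*R$ covers. A sieve is *proper* if it omits $1_A$.

Pullbacks of closed sieves are closed. The least closed sieve containing a sieve $S$ is $\{w:w^*S\text{ covers}\}$. Hence a sieve covers if and only if it lies in no proper closed sieve.

We use the following standard facts about the category $\mathrm{Pro}(\mathbf X)$ of pro-objects [SGA4, I.8].

- It is locally small, has small cofiltered limits, and contains $\mathbf X$ as a full subcategory. The inclusion preserves existing finite limits.
- For $B\in\mathbf X$ and any cofiltered system of pro-objects,
$$\mathrm{Hom}(\lim T_k,B)=\operatorname{colim}\mathrm{Hom}(T_k,B).\tag{$*$}$$
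- Let $t:T\to A$ with $A\in\mathbf X$. A *neighbourhood* of $t$ is a factorization $T\to U\to A$ with $U\in\mathbf X$. The neighbourhoods form a cofiltered category, and $T=\lim U$.

We say that $t:T\to A$ *avoids* a sieve $R$ if it factors through no member of $R$. By $(*)$, a cofiltered limit of pro-objects over $A$ avoids $R$ if and only if every term does.

Call a pro-object $P$ *local* if, for every $\mathcal M,\mathcal N$-pushout, every arrow $P\to W$ factors through $p$ or through $q$. By induction, an arrow from a local pro-object to $A\in\mathbf X$ factors through some member of any given covering family of $A$.

**Lemma 2.** *If $t:T\to A$ avoids a closed sieve $R$, there is an arrow $P\to T$ with $P$ local whose composite to $A$ avoids $R$.*

*Proof.* Fix an $\mathcal M,\mathcal N$-pushout $\sigma$ and an arrow $w:T\to W$. We claim that $T\times_WY$ or $T\times_WZ$ avoids $R$.

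Choose a neighbourhood $U_0$ of $t$ through which $w$ factors, and write $T=\lim U$ over the neighbourhoods equipped with a map to $U_0$. Then

$$T\times_WY=\lim\,(U\times_WY),\qquad T\times_WZ=\lim\,(U\times_WZ).$$

If neither avoids $R$, then for a single $U$ both $U\times_WY\to A$ and $U\times_WZ\to A$ belong to $R$. The base change of $\sigma$ to $U$ is an $\mathcal M,\mathcal N$-pushout, so $U\to A$ belongs to $R$. This contradicts the assumption on $t$ and proves the claim.

Now well-order the set of pairs $(\sigma,\,w:T\to W)$. Apply the claim to them in turn, each time to the pro-object obtained so far, and take limits at limit stages. We obtain $T^+\to T$ such that $T^+$ avoids $R$ and each composite $T^+\to T\to W$ factors through $p$ or $q$.

Let $P$ be the limit of $\cdots\to T^{++}\to T^+\to T$. It avoids $R$. By $(*)$, every arrow $P\to W$ comes from a finite stage, so $P$ is local. ∎

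For $f,g:A\to B$ in $\mathbf X$, the sieve $R(f,g)=\{u:fu=gu\}$ is closed, because $p$ and $q$ are jointly epic. By $(*)$, an arrow $t:T\to A$ avoids $R(f,g)$ exactly when $ft\ne gt$.

**Lemma 3.** *Two distinct arrows from a pro-object $T$ to $B\in\mathbf X$ remain distinct after composition with some $P\to T$ with $P$ local.*

*Proof.* By $(*)$ they have the form $ft$ and $gt$, for some $t:T\to A$ and some $f,g:A\to B$ in $\mathbf X$. Apply Lemma 2 to $R(f,g)$. ∎

**Lemma 4.** *If $P$ is local, then $H=\mathrm{Hom}(P,-):\mathbf X\to\mathbf{Set}$ preserves existing pullbacks and $\mathcal M,\mathcal N$-pushouts.*

*Proof.* It preserves pullbacks because the inclusion in $\mathrm{Pro}(\mathbf X)$ does. So $H\sigma$ is a pullback, and we may regard $Hm$ and $Hp$ as inclusions.

Locality for $\sigma$ says that $Hp$ and $Hq$ are jointly surjective. Locality for $\Delta\sigma$ says that two elements of $HY$ with the same image in $HW$ are equal or both lie in $HX$. Therefore $Hq$ restricts to a bijection

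$$HY\setminus HX\longrightarrow HW\setminus HZ,$$

and $H\sigma$ is a pushout. ∎

**Proof of (2)⇒(4).** For every object $A$ and every proper closed sieve $R$ on $A$, the identity $1_A$ avoids $R$. By Lemma 2, choose a local $P_R$ with an arrow $P_R\to A$ avoiding $R$. By Lemma 4, it suffices to show that the functors $\mathrm{Hom}(P_R,-)$ are jointly conservative.

Suppose they all send $f:A\to B$ to a bijection. If $fg=fh$ with $g\ne h$, the proper closed sieve $R(g,h)$ contradicts injectivity. So $f$ is monic. By surjectivity, $f$ belongs to no proper closed sieve on $B$, so $\{f\}$ covers.

Thus $yf$ is monic and epic in a topos, hence invertible. Since $y$ is an embedding, $f$ is invertible. ∎

This completes the proof of Theorem A.

## 4. Finitely many maximal sieves

In Sections 4 and 5 we assume the hypotheses of Theorem B. Put $\mathcal S=\mathrm{Mono}$ in case (a) and $\mathcal S=\mathcal M$ in case (b). In both cases $\mathcal S$ contains $\mathcal M$ and is closed under composition and pullback. Each object has finitely many $\mathcal S$-subobjects.

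**Lemma 5.** *Let $\sigma$ be an $\mathcal M,\mathcal N$-pushout and let $v:V\to Y$ be in $\mathcal S$. There is an arrow $v^\sharp:V^\sharp\to W$ in $\mathcal S$ such that, for every closed sieve $R$ on $W$ containing $p$,*

$$qv\in R\iff v^\sharp\in R.$$

*Proof.* In case (a) with $\mathcal N\subseteq\mathrm{Mono}$, take $v^\sharp=qv$.

In the remaining cases $\mathcal S\subseteq\mathcal N$. Let $V_0=V\times_YX$. Then $V_0\to V$ is in $\mathcal M$, and $V_0\to X\to Z$ is in $\mathcal N$. Form the $\mathcal M,\mathcal N$-pushout

$$V^\sharp=V+_{V_0}Z,$$

and let $v^\sharp$ be induced by $qv$ and $p$. The stated equivalence follows from the definition of a closed sieve. It remains to show that $v^\sharp\in\mathcal S$.

In case (a), use the functor of Theorem A(4). It preserves the construction of $v^\sharp$, and it preserves and reflects monomorphisms. So it suffices to work in sets, where $v^\sharp$ is the inclusion

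$$Z\sqcup(V\setminus X)\subseteq Z\sqcup(Y\setminus X).$$

In case (b), let $U=V+_{V_0}X$. The union $U\to Y$ lies in $\mathcal M$. Pushout cancellation gives first $V^\sharp=U+_XZ$ and then $W=Y+_UV^\sharp$. So $v^\sharp$ is a pushout of $U\to Y$, and lies in $\mathcal M$. ∎

**Proposition 6.** *Every object has only finitely many maximal proper closed sieves.*

*Proof.* We first prove a claim: if closed sieves $R,R'$ on $A$ contain the same arrows of $\mathcal S$, and $R\cup R'$ covers, then $1_A\in R$. We use induction on a simple cover contained in $R\cup R'$.

For the cover $\{1_A\}$, the claim holds because $1_A\in\mathcal S$.

Otherwise the cover is built from a square $\sigma$ with $W=A$ and from simple covers of $Z$ and $Y$. These lie in $p^*R\cup p^*R'$ and $q^*R\cup q^*R'$, respectively. Since $p\in\mathcal S$, the closed sieves $p^*R$ and $p^*R'$ contain the same arrows of $\mathcal S$. By induction $p\in R$, and hence also $p\in R'$.

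For $v:V\to Y$ in $\mathcal S$, Lemma 5 now gives

$$qv\in R\iff v^\sharp\in R\iff v^\sharp\in R'\iff qv\in R'.$$

So $q^*R$ and $q^*R'$ contain the same arrows of $\mathcal S$. By induction $q\in R$. As $R$ is closed, $1_A\in R$. This proves the claim.

The union of two distinct maximal proper closed sieves lies in no proper closed sieve, so it covers. By the claim, the two sieves contain different sets of $\mathcal S$-subobjects of $A$. There are only finitely many such sets. ∎

**Lemma 7.** *For every $A\in\mathbf X$ there are finitely many arrows $a_i:P_i\to A$, with $P_i$ local, such that every choice of one neighbourhood $U_i\to A$ of each $a_i$ is a covering family.*

*Proof.* Let $R_1,\dots,R_r$ be the maximal proper closed sieves on $A$. By Lemma 2, choose $a_i:P_i\to A$ avoiding $R_i$, with $P_i$ local.

The union of a chain of proper closed sieves is proper and closed. By Zorn's lemma, every proper closed sieve therefore lies in some $R_i$. A neighbourhood $U_i\to A$ of $a_i$ does not belong to $R_i$. So the family $\{U_i\to A\}$ lies in no proper closed sieve, and hence covers. ∎

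## 5. An embedding in presheaves

**Proposition 8.** *$\mathbf X$ has an embedding in a presheaf category preserving pullbacks and $\mathcal M,\mathcal N$-pushouts.*

*Proof.* For pro-objects $Q,Q'$ over $A\in\mathbf X$, the pullback $Q\times_AQ'$ exists. It is the cofiltered limit of the objects $U\times_AU'$ over pairs of neighbourhoods.

Choose a small full subcategory $\mathcal P$ of local pro-objects which contains the objects $P_i$ of Lemma 7 for every $A$, and which has the following property:

> For $Q,Q'\in\mathcal P$, $A,B\in\mathbf X$ and arrows $Q\to A\leftarrow Q'$, any two distinct arrows $Q\times_AQ'\to B$ are distinguished by an arrow from an object of $\mathcal P$.

To obtain $\mathcal P$, start with all the $P_i$, adjoin a witness from Lemma 3 for each instance of this requirement, and repeat countably many times.

Define

$$E:\mathbf X\to\mathbf{Set}^{\mathcal P^{\mathrm{op}}},\qquad (EA)(P)=\mathrm{Hom}(P,A).$$

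By Lemma 4, $E$ preserves pullbacks and $\mathcal M,\mathcal N$-pushouts. Fix $A$ and its arrows $a_i:P_i\to A$.

*Faithfulness.* Let $f,g:A\to B$ satisfy $Ef=Eg$. Then $fa_i=ga_i$. By $(*)$, $f$ and $g$ agree on a neighbourhood of each $a_i$. These neighbourhoods cover, so $f=g$.

*Fullness.* Let $\alpha:EA\to EB$ be a natural transformation. Take $a:Q\to A$ and $a':Q'\to A$ with $Q,Q'\in\mathcal P$, and let $\pi,\pi'$ be the projections of $Q\times_AQ'$. For every $s:P\to Q\times_AQ'$ with $P\in\mathcal P$, naturality gives

$$\alpha(a)\pi s=\alpha(a\pi s)=\alpha(a'\pi's)=\alpha(a')\pi's.$$

By the choice of $\mathcal P$,

$$\alpha(a)\pi=\alpha(a')\pi'.\tag{$**$}$$

By $(*)$, each $\alpha(a_i):P_i\to B$ is induced by an arrow $f_i:U_i\to B$ on a neighbourhood $U_i$ of $a_i$. By $(**)$, $f_i$ and $f_j$ agree on $P_i\times_AP_j$. By $(*)$, they agree on the fibre product of suitable refinements of $U_i$ and $U_j$.

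There are only finitely many pairs $(i,j)$, and the categories of neighbourhoods are cofiltered. We may therefore refine the $U_i$ simultaneously so that $f_i$ and $f_j$ agree on $U_i\times_AU_j$ for all $i,j$, including $i=j$.

The refined $U_i$ still cover $A$, by Lemma 7. Since $yB$ is a sheaf, the $f_i$ glue to an arrow $f:A\to B$. It satisfies $fa_i=\alpha(a_i)$ for every $i$.

Finally, take any $a:Q\to A$ with $Q\in\mathcal P$. On $Q\times_AP_i$, equation $(**)$ gives

$$\alpha(a)\pi=\alpha(a_i)\pi'=fa_i\pi'=fa\pi.$$

By $(*)$, there is a neighbourhood $V_i$ of $a_i$ such that $\alpha(a)$ and $fa$ agree on $Q\times_AV_i$. The $V_i$ cover $A$ and $Q$ is local, so $a$ factors through some $V_i$. For that $i$, the projection $Q\times_AV_i\to Q$ has a section. Hence $\alpha(a)=fa$, and so $\alpha=Ef$. ∎

## 6. From presheaves to graphs

Theorem B follows from Proposition 8 and the next result.

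**Proposition 9.** *For every small category $\mathcal C$ there is an embedding $\Gamma:\mathbf{Set}^{\mathcal C}\to\mathbf{Graph}$ preserving pullbacks and pushouts.*

*Proof.* Let $L$ be the set of arrows of $\mathcal C$. By [VPH], every set carries a binary relation whose only endomorphism is the identity. Choose such a relation $\rho\subseteq L\times L$.

For a functor $F:\mathcal C\to\mathbf{Set}$, consider disjoint copies of six sets:

- $L$;
- two copies $\rho,\rho'$ of the relation;
- $O=\{(c,x):x\in Fc\}$;
- two copies $D,D'$ of $\{(f,x):f:c\to d,\ x\in Fc\}$.

Equip them with eight *structure maps*:

- the identifications $\rho\to\rho'$ and $D\to D'$;
- the first projection $\rho\to L$ and the second projection $\rho'\to L$;
- $O\to L$, $(c,x)\mapsto1_c$, and $D\to L$, $(f,x)\mapsto f$;
- $D\to O$, $(f,x)\mapsto(c,x)$, and $D'\to O$, $(f,x)\mapsto(d,(Ff)x)$.

Consider a family of six functions from the sets for $F$ to those for another functor $G$, commuting with the structure maps. Its $L$-component preserves $\rho$, so it is the identity. Its components on $\rho$ and $\rho'$ are then identities too. Its $O$-component has the form $(c,x)\mapsto(c,\alpha_cx)$, and its components on $D$ and $D'$ must be $(f,x)\mapsto(f,\alpha_cx)$. Compatibility with $D'\to O$ says exactly that $\alpha$ is natural. So these families correspond bijectively to natural transformations $F\to G$.

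Number the six sets $S_1,\dots,S_6$. The vertices of $\Gamma F$ are their elements together with new vertices $t_0,\dots,t_{13}$. Its edges are:

- $t_i\to t_{i+1}$ for $0\le i\le12$;
- $x\to\phi(x)$ for each structure map $\phi$ and each $x$ in its domain;
- $x\to t_{6+j}$ and $x\to t_{13}$ for each $x\in S_j$.

This construction is functorial, and $\Gamma F$ has no parallel edges.

A directed walk starting in some $S_j$ has at most four vertices in the six sets, followed by at most seven of the $t_i$. Hence $t_0\to\dots\to t_{13}$ is the only directed walk with fourteen vertices. Every homomorphism $\Gamma F\to\Gamma G$ therefore fixes each $t_i$.

The set $S_j$ consists exactly of the vertices having edges to both $t_{6+j}$ and $t_{13}$, so homomorphisms preserve it. There is at most one structure map from any $S_j$ to any $S_k$, so homomorphisms commute with the structure maps. Thus $\Gamma$ is full and faithful.

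As functors of $F$, the vertex set and the edge set of $\Gamma F$ are coproducts of constant functors and evaluation functors. Such coproducts preserve pullbacks and pushouts. ∎

## 7. Proof of Theorem C

### Part 1

Define a category $\mathbf Y$ with two objects $A_0,A_1$ for each finite set $A$. Call the subscript the *level*.

- An arrow $A_i\to B_1$ is a function $A\to B$.
- An arrow $A_0\to B_0$ is a triple $(f,s,h)$, with $f:A\to B$, $s:A\to\mathbb Z/2$ and $h\in\mathbb Z/2$.
- There are no arrows $A_1\to B_0$.

Within level $0$, composition is

$$(g,t,k)(f,s,h)=(gf,\ s+tf,\ h+k).$$

A composite ending in level $1$ is the composite of the underlying functions. A *level arrow* is an arrow whose source and target have the same level. The isomorphisms are the level arrows with bijective underlying function.

**Pullbacks.** Factorizations of any arrow through a level arrow correspond bijectively to factorizations of the underlying functions, since the composition formula determines $s$ and $h$. Hence pullbacks along level arrows exist, and:

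> (P) A commutative square whose cospan contains a level arrow $b$ is a pullback if and only if the side opposite $b$ is a level arrow and the underlying square of sets is a pullback.

It also follows that a level arrow is monic exactly when its underlying function is injective. No arrow $A_0\to B_1$ is monic, since it coequalizes $(\mathrm{id},0,0)$ and $(\mathrm{id},0,1)$. In particular, each object has finitely many subobjects.

**Pushouts.** Up to isomorphism, a monomorphism is an inclusion $X_i\to(X\sqcup C)_i$, with $s=0$ and $h=0$ if $i=0$. Extensions along it of an arrow $X_i\to T_l$ correspond to functions $C\to T\times\mathbb Z/2$ if $l=0$, and to functions $C\to T$ if $l=1$.

This description is independent of $X$ and $i$. So the pushout along any arrow $X_i\to Z_j$ is the inclusion $Z_j\to(Z\sqcup C)_j$. Thus monomorphisms are stable under pushout, and:

> (Q) A commutative square $\sigma$ with $m$ monic is a pushout if and only if $p$ is a level arrow and the underlying square of sets is a pushout.

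**The Van Kampen property.** Take a cube over such a pushout, with top vertices $X',Y',Z',W'$, whose faces over $m$ and $n$ are pullbacks.

Suppose first that $n$ is a level arrow. Then all four arrows of $\sigma$ are level arrows. By (P), the objects $X',Y',Z'$ have the same level, and the underlying faces over $m$ and $n$ are pullbacks. By (P) and (Q), each side of the Van Kampen equivalence says that $W'$ also has this level and that the corresponding condition holds on underlying sets. The two sides are equivalent because $\mathbf{Set}$ is adhesive.

Suppose instead that $n$ goes from level $0$ to level $1$. Then $X'$ and $Y'$ have level $0$. We claim that $Z'$ has level $1$. Otherwise, both projections of the pullback $X'$ are arrows within level $0$. Changing the $h$-component of one projection gives another cone over the same cospan. This cone does not factor through the first, because precomposition preserves the difference of the two $h$-components. This contradiction proves the claim.

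So $Z'$ and $W'$ have level $1$, and all four vertical arrows of the cube are level arrows. By (P) and (Q), the Van Kampen equivalence again reduces to the one in $\mathbf{Set}$. Therefore $\mathbf Y$ is adhesive HLR with $\mathcal M=\mathrm{Mono}$.

**The obstruction.** In a topos, let $\sigma$ be a pushout with $m$ monic. Suppose $a:Y\to Y$ satisfies $am=m$ and $qa=q$. We show that $a=1_Y$.

By Lemma 1, whose proof does not use smallness, $Y\times_WY$ is the union of $\delta$ and $m\times m$. Pull this union back along $(1_Y,a)$. Then $Y$ is the union of the equalizer of $1_Y$ and $a$ with a subobject of $X$. Since $am=m$, the latter lies in the equalizer too. Hence $a=1_Y$.

In $\mathbf Y$, push out the inclusion $m:\emptyset_0\to\{*\}_0$ along $\emptyset_0\to\emptyset_1$, obtaining $q:\{*\}_0\to\{*\}_1$. The non-identity automorphism $a=(\mathrm{id},1,0)$ of $\{*\}_0$ satisfies $am=m$ and $qa=q$. Every functor to a topos preserving monomorphisms and pushouts along them sends $a$ to the identity, so it is not faithful. ∎

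### Parts 2 and 3

Let $S\subseteq T$ be a subpresheaf. A section of the codiagonal $T+_ST\to T$ chooses one of two copies for each element outside $S$. The only constraint is that an element and any restriction of it receive the same choice whenever both lie outside $S$. The number of sections is therefore $2^\kappa$ for some cardinal $\kappa$. In particular, it is never countably infinite.

For part 2, take the category of eventually constant sequences of finite sets, with eventually constant sequences of functions as arrows. Finite limits and colimits are computed termwise, and termwise bijections are invertible. So the category is adhesive by Theorem A(4).

The codiagonal $1+_01\to1$ has countably infinitely many sections, namely the eventually constant binary sequences. An embedding in presheaves preserving pullbacks and pushouts along monomorphisms would contradict the count above.

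For part 3, take eventually constant sequences of finite graphs in which all terms have the same vertex set. Arrows are eventually constant sequences of homomorphisms, all with the same vertex map. Let $\mathcal M$ consist of the termwise inclusions of induced subgraphs, up to isomorphism, and let $\mathcal N$ be all arrows. Finite limits and colimits are again termwise, and the category is adhesive HLR by Theorem A(4). An $\mathcal M$-subobject is determined by a set of vertices, so each object has finitely many.

Let $e$ be the constant sequence at the graph with two vertices and one edge between them. Let $u,v\subseteq e$ be the two vertices. Form the following pushouts along $\mathcal M$:

$$D=e+_ve,\qquad u+u=u+_0u,\qquad e_2=D+_{u+u}u.$$

Then $e_2$ is the constant sequence at the graph with two parallel edges. The folding map $e_2\to e$ has countably infinitely many sections.

If a functor $F$ to presheaves preserves these three pushouts, then maps out of $Fe_2$ are pairs of maps out of $Fe$ agreeing on $Fu$ and on $Fv$. Thus $Fe_2\to Fe$ is the codiagonal $Fe+_SFe\to Fe$, where $S$ is the union of the images of $Fu$ and $Fv$. By the count above, $F$ cannot be full and faithful. ∎
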